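# Uniqueness of quantization and rigidity of compact Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near its zero section, the phase space of a compact, real-analytic Riemannian manifold $M$ carries a family of Kähler polarizations indexed by the upper half plane. Quantization with half-forms turns this family into a field $H^{corr}$ of Hilbert spaces. We prove that if $M$ has nonpositive curvature, then $H^{corr}$ is projectively flat to all orders in Planck's constant exactly when $M$ is locally a product of a Euclidean space and of symmetric spaces $G_{\mathbb C}/G$. We also decide projective flatness for all real-analytic metrics on spheres, on projective spaces, and on aspherical manifolds with hyperbolic or amenable fundamental group. No symmetry is assumed. The known classification for compact symmetric spaces is a special case.

## 0. Introduction

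Let a free particle move on a compact Riemannian manifold $M$ of dimension $m$. To quantize it by the method of Kostant and Souriau [Ko, So], one has to pick a polarization of the phase space $TM$. It is a basic problem to decide when the outcome is independent of this choice. The approach of [ADW] and [Hi] is to join the resulting Hilbert spaces by a connection. Quantization is then called unique if the connection is projectively flat.

A real-analytic metric supplies its own family of choices, the adapted complex structures [GS, LSz1, Sz1, LSz2]. They are indexed by the points $s$ of the upper half plane $S$, and $\tau=\operatorname{Im}s$ serves as Planck's constant. Lempert and Szőke [LSz3] built from them the half-form corrected field $H^{corr}\to S$. They showed that it is flat for compact Lie groups with biinvariant metrics, a fact closely related to Hall's work [Hal1, Hal2]. The converse was proved for rank-1 symmetric spaces in [LSz4], and for all compact, irreducible, simply connected symmetric spaces by Szőke [Sz2]. These proofs rest on spherical functions, so they need a large isometry group.

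Here we treat metrics without symmetry. For most of them the adapted structures do not exist on all of $TM$: global existence already forces nonnegative curvature [LSz1]. They always exist on a bounded tube around the zero section, and changing the radius of the tube alters the inner products by terms exponentially small in $\tau$. The natural question for a general $M$ is therefore whether $H^{corr}$ is projectively flat *to all orders* in $\tau$ (Definition 1.2.1).

We say that $M$ is of *group type* if its universal cover is a Riemannian product whose factors are Euclidean spaces, compact simple Lie groups $G$ with biinvariant metrics, or their noncompact duals $G_{\mathbb C}/G$. Our main result is the following.

**Theorem 0.1.** *Let $(M,g)$ be a compact, connected, real-analytic Riemannian manifold. Assume that one of the following holds.*

*(a) The sectional curvature of $g$ is nonpositive.*

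*(b) $M$ is aspherical, and $\pi_1(M)$ is amenable or contains a Morse element.*

*(c) The universal cover of $M$ has the homotopy type of a compact, simply connected rank-1 symmetric space.*

*(d) Some closed geodesic has a hyperbolic or diagonalizable Poincaré map.*

*(e) $m\le3$, or $g$ is locally symmetric.*

*Then $H^{corr}\to S$ is projectively flat to all orders if and only if $M$ is of group type.*

Morse elements are defined in Sect. 5. Every element of infinite order in a word hyperbolic group is one. Conditions (b) and (c) are purely topological, and (d) covers all Anosov and all Zoll metrics. Case (e) contains the theorem of [Sz2], for which we obtain a short new proof.

**Corollary 0.2.** *Suppose $m\ge2$ and $M$ is homotopy equivalent to a sphere or to a closed negatively curved manifold. A real-analytic metric on $M$ has a field $H^{corr}$ that is projectively flat to all orders if and only if $m=3$ and the curvature is constant.*

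The next result needs no hypothesis on $M$. Let $\theta(x,y)$ be the Jacobian of $\exp_x$ at $\exp_x^{-1}y$, and put
$$B=-\Delta+\tfrac16\,\mathrm{Scal},\qquad \Delta=\operatorname{div}\operatorname{grad}.$$

**Theorem 0.3.** *For a compact, connected, real-analytic Riemannian manifold the following are equivalent.*

*(i) $H^{corr}$ is projectively flat to all orders.*

*(ii) $H^{corr}$ is flat to all orders.*

*(iii) For every $x$, and for $y$ near $x$,*
$$B_y\,\theta(x,y)^{-1/2}=0.\tag{0.1}$$

*If they hold, every geodesic segment with nonconjugate endpoints has even Morse index. Hence the homology of the loop space of $M$ is free abelian and lies in even degrees. In particular $\pi_2(M)=0$.*

Equation (0.1) says that the semiclassical approximation to the heat kernel of $B$ is exact. We call a metric satisfying it *exact*. Groups and their duals are known to be exact [Do, Ga, Ca], and Dowker [Do] asked when this happens. Theorem 0.1 answers his question for the manifolds listed there. The Segal–Bargmann transform on compact quotients of $G_{\mathbb C}/G$ was studied in [HM].

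We expect Theorem 0.1 to hold without any of the conditions (a)–(e), but we have not proved this. In particular, arbitrary metrics on a compact Lie group of higher rank remain open.

The proof in [LSz4, Sz2] compares the behavior of certain integrals as $\tau\to0$ and as $\tau\to\infty$. On a bounded tube the second limit is of no use, and we replace it by running many times around a closed geodesic. In polar coordinates (0.1) contains the term $(m-1)(m-3)/4d^2$, where $d$ is the length travelled. All its other terms are determined by the 3-jet of the return map. For a hyperbolic or diagonalizable return map they cannot produce $1/d^2$, and so $m$ is $1$ or $3$. In nonpositive curvature the rank rigidity theorem then leaves only symmetric spaces. For (b) and (c) we first use (0.1) to control the conjugate points.

Sect. 1 fixes the notation. In Sect. 2 we compute the curvature of $H^{corr}$ and treat symmetric spaces and low dimensions. Sects. 3, 4 and 5 deal with closed geodesics, conjugate points and aspherical manifolds. Theorem 0.1 is proved in Sect. 6.

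## 1. Basic notations

### 1.1. Adapted complex structures

We recall some facts from [GS, LSz1, Sz1]. For $v\in TM$ let $\gamma_v$ be the geodesic with initial velocity $v$. Write $\Phi_t$ for the geodesic flow and $dv\,dx$ for the Liouville measure.

For small $R$, the tube $X_R=\{|v|<R\}$ has a unique complex structure in which the maps $a+ib\mapsto b\,\dot\gamma_v(a)$ are holomorphic. We denote these maps by $\gamma_v$ too, so $\gamma_v(\pm i)=\pm v$. The tube is a Stein complexification of $M$, with conjugation $v\mapsto-v$.

Fix $R<R'$ so small that $g$ extends to a holomorphic metric on $X'=X_{R'}$, and put $X=X_R$. Let $\Omega$ be the holomorphic extension of the Riemannian volume form, defined up to sign. Define $\eta>0$ by $|\Omega\wedge\bar\Omega|=2^m\eta\,dv\,dx$.

For small real $t$, the map $v\mapsto(\gamma_v(-t),\gamma_v(t))$ from $TM$ to $M\times M$ has Jacobian $\pm(2t)^m\theta(\gamma_v(-t),\gamma_v(t))$, because $\Phi_t$ preserves $dv\,dx$. Continuing analytically to $t=i$, we get for small $|v|$
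$$\eta(v)=\theta(\gamma_v(-i),\gamma_v(i)).\tag{1.1.1}$$

### 1.2. The field of quantum Hilbert spaces

Rescaling identifies the members of the adapted family with the fixed complex manifold $X$. We take the trivial prequantum bundle, and the half-form bundle trivialized by $\Omega^{1/2}$. The fiber of $H^{corr}$ over $s$ then becomes the space $H$ of square integrable holomorphic functions on $X$, with inner product
$$h_\tau(\varphi,\psi)=\int_X\varphi\bar\psi\,d\mu_\tau,\qquad d\mu_\tau=(\pi\tau)^{-m/2}e^{-|v|^2/\tau}\sqrt\eta\;dv\,dx.\tag{1.2.1}$$
See [LSz3, Sect. 10], and compare [Sz2, (2.2.1)]. The norms $\|\cdot\|_\tau$ are all equivalent, so $H^{corr}=S\times H$ is a Hermitian holomorphic Hilbert bundle.

Primes will denote $\tau$-derivatives. Define bounded self-adjoint operators $A_\tau$ by $h_\tau(A_\tau\varphi,\psi)=h'_\tau(\varphi,\psi)$. The curvature of the Chern connection is a constant multiple of $A'_\tau\,ds\wedge d\bar s$, and
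$$h_\tau(A'_\tau\varphi,\psi)=h''_\tau(\varphi,\psi)-h_\tau(A_\tau\varphi,A_\tau\psi).\tag{1.2.2}$$

**Definition 1.2.1.** $H^{corr}$ is *projectively flat to all orders* if there is a function $r(\tau)$ such that, for all $\varphi,\psi\in\mathcal O(X')$ and all $N$,
$$h_\tau(A'_\tau\varphi,\psi)-r(\tau)h_\tau(\varphi,\psi)=O(\tau^N),\qquad\tau\to0.$$
It is *flat to all orders* if this holds with $r=0$.

By Theorem 0.3 these conditions do not depend on $R$ and $R'$.

Since $X'$ is Stein, the functions in $\mathcal O(X')$ realize every finite jet at a point of $M$. By the Stone–Weierstrass theorem they are dense in $C(M)$. Thus a differential operator $D$ on $M$ vanishes if $\langle D\varphi,\psi\rangle=0$ for all $\varphi,\psi\in\mathcal O(X')$. Here and below $\langle\,,\rangle$ is the inner product of $L^2(M)$.

## 2. Curvature calculations

### 2.1. $\tau\to0$ asymptotics

For a function $\varphi$ defined near $x\in M$, put
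$$\varphi_x(v)=\theta(x,\exp_xv)^{1/2}\varphi(\exp_xv),\qquad v\in T_xM.$$
Let $\Delta_0$ be the Euclidean Laplacian of $T_xM$. Define a formal series of differential operators on $M$ by
$$P(\tau)\varphi(x)=\sum_{k\ge0}\frac{(-\tau)^k}{k!}(\Delta_0^k\varphi_x)(0).\tag{2.1.1}$$
Since $\theta^{1/2}=1-\mathrm{Ric}(v,v)/12+\dots$, we have $P=1+\tau B+\dots$.

Write $Q=P^{-1}P'=\sum Q_k\tau^k$, so $Q_0=B$. The coefficients of $P$ and $Q$ are built from $g$, its curvature and covariant derivatives. Hence they preserve $\mathcal O(X')$.

**Proposition 2.1.1.** *For $\varphi,\psi\in\mathcal O(X')$ we have, as $\tau\to0$,*
$$h_\tau(\varphi,\psi)\sim\langle P\varphi,\psi\rangle,\qquad h_\tau(A'_\tau\varphi,\psi)\sim\langle PQ'\varphi,\psi\rangle.$$

*Proof.* Consider the integral over the unit tangent bundle
$$I(t)=\int_{SM}\varphi(\gamma_v(t))\,\bar\psi(\gamma_v(-t))\,\theta(\gamma_v(-t),\gamma_v(t))^{1/2}.$$
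It is even and holomorphic near $t=0$. By (1.1.1), $I(iy)$ is the integral of $\varphi\bar\psi\sqrt\eta$ over the vectors $yv$, $v\in SM$. By the invariance of the Liouville measure,
$$I(t)=\int_M\bar\psi(x)\int_{S_xM}\varphi_x(2tv)\,dv\,dx.$$
We insert this into (1.2.1) and use Watson's lemma. The Gaussian average of a polynomial $w(2iv)$ is $(e^{-\tau\Delta_0}w)(0)$, and the first expansion follows. It may be differentiated termwise. It also holds if $\varphi$ is only bounded on $X$ and holomorphic near $M$.

Next we show that for every $N$
$$\Big\|A_\tau\varphi-\sum_{k<N}\tau^kQ_k\varphi\Big\|_\tau=O(\tau^N).\tag{2.1.2}$$
Call a family of functions $f_\tau$ *negligible of order $N$* if $|\int f_\tau\bar\psi\,d\mu_\tau|\le C\tau^N\|\psi\|_\tau$ for all $\psi\in H$. Bounded families of size $O(\tau^N)$ are negligible of order $N$. A bounded function vanishing near $M$ is negligible of every order.

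Let $f$ be bounded on $X$ and real-analytic near $M$, and let $\rho=|v|^2$. Near $M$ we can write $f(v)=F(y,y')$, where $F$ is holomorphic, $y=\gamma_v(i)$ and $y'=\gamma_v(-i)$. In these variables $\rho=-d(y,y')^2/4$. Hence $\partial\rho=\frac12g(w,\cdot)$ with $w=\exp_y^{-1}y'$. Taylor's formula in $w$ gives
$$f=f_0+\xi\rho,\qquad f_0=F(y,y),$$
where $f_0$ is holomorphic and $\xi$ is a real-analytic vector field of type $(1,0)$.

Cut off $f_0$ and $\xi$ away from $M$. Since $\xi\bar\psi=0$, integration by parts gives
$$\int(\xi\rho)\,\bar\psi\,d\mu_\tau=\tau\int(\operatorname{div}\xi)\,\bar\psi\,d\mu_\tau,$$
where the divergence is taken for $\sqrt\eta\,dv\,dx$. We now repeat the step with $\operatorname{div}\xi$ in place of $f$. This yields bounded functions $f_k$, holomorphic near $M$, such that $f-\sum_{k<N}\tau^kf_k$ is negligible of order $N$.

The function $A_\tau\varphi$ is the orthogonal projection of $(\rho/\tau^2-m/2\tau)\varphi$ to $H$. So there are bounded functions $\varphi_k$, holomorphic near $M$, for which
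$$A_\tau\varphi-\sum_{-2\le k<N}\tau^k\varphi_k$$
is negligible of order $N$. Pairing with fixed $\psi\in\mathcal O(X')$, we find $P'\varphi=P\sum\tau^k\varphi_k$ modulo $\tau^N$ on $M$. Thus, near $M$, $\varphi_{-2}=\varphi_{-1}=0$ and $\varphi_k=Q_k\varphi$. The difference in (2.1.2) is therefore negligible of order $N$. It lies in $H$, and pairing it with itself proves (2.1.2).

Finally $P$ is formally self-adjoint, so $Q^*=P'P^{-1}$. By (1.2.2) and (2.1.2),
$$h_\tau(A'_\tau\varphi,\psi)\sim\langle(P''-P'P^{-1}P')\varphi,\psi\rangle=\langle PQ'\varphi,\psi\rangle.\qquad\square$$

### 2.2. Flatness and projective flatness

**Theorem 2.2.1.** *Conditions (i), (ii), (iii) of Theorem 0.3 are equivalent. They imply $P(\tau)=e^{\tau B}$.*

*Proof.* Put $b(x,y)=\theta^{1/2}B_y\theta^{-1/2}$, so that $b(x,x)=0$. Let
$$k_t(x,y)=(4\pi t)^{-m/2}e^{-d(x,y)^2/4t}\,\theta(x,y)^{-1/2}.\tag{2.2.1}$$
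A standard computation gives $(\partial_t+B_y)k_t=b\,k_t$. For $\varphi$ supported near $x$, the integral $\int k_t(x,y)\varphi(y)\,dy$ has the asymptotic series $P(-t)\varphi(x)$. Differentiating in $t$ and integrating by parts, we get the formal identity
$$\big(P(-t)B-P'(-t)\big)\varphi(x)=\big(e^{t\Delta_0}(b\,\varphi_x)\big)(0),\tag{2.2.2}$$
where $b=b(x,\exp_xv)$.

If $b=0$, then $P'=PB$. So $P=e^{\tau B}$ and $Q'=0$, and Proposition 2.1.1 gives (ii). Clearly (ii) implies (i).

Assume (i). Taking $\varphi=\psi=1$ shows that $r(\tau)$ has an asymptotic power series. By Proposition 2.1.1, $Q'$ equals this scalar series. Hence $Q=B+a(\tau)$ with a scalar series $a$, and (2.2.2) becomes
$$\big(e^{t\Delta_0}((b+a(-t))\,w)\big)(0)=0$$
for every polynomial $w$ on $T_xM$.

Let $b_j$ be the homogeneous Taylor term of $b$ of degree $j$. Let $c_j$ be the coefficient of $t^{j/2}$ in $a(-t)$, which is zero for odd $j$. Taking $w$ homogeneous and comparing powers of $t$, we see that $b_j+c_j$ is orthogonal to all polynomials for a Gaussian measure. So $b_j+c_j=0$, and hence $b_j=0$ for $j\ge1$. Since $b_0=0$ and $b$ is real-analytic, $b=0$. $\square$

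We shall use (0.1) in polar coordinates. Let $d=d(x,y)$, and let $\Theta=d^{m-1}\theta$ be the Jacobian of $(u,t)\mapsto\exp_xtu$, $u\in S_xM$. Put $W=|\Theta|^{-1/2}$. Then $2\partial_dW+W\Delta d=0$, so
$$\Delta(Wf(d))=f(d)\,\Delta W+W\,\partial_d^2f(d)$$
for any function $f$. With $f(d)=d^{(m-1)/2}$, equation (0.1) turns into
$$\frac{\Delta W}{W}=\frac{\mathrm{Scal}}6-\frac{c}{d^2},\qquad c=\frac{(m-1)(m-3)}4.\tag{2.2.3}$$

After multiplication by a power of $\Theta$, this is an identity between real-analytic functions of $(u,t)$. On a complete manifold it therefore holds at every nonconjugate point of every geodesic. There $d$ is the length of the geodesic, and $W$ is regarded as a function of $y$ through the local inverse of $\exp_x$.

### 2.3. Products, symmetric spaces and low dimensions

On a Riemannian product $\theta=\theta_1\theta_2$, so $b=b_1+b_2$. Each $b_i$ vanishes on the diagonal. Hence *a product is exact if and only if its factors are exact*.

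**Proposition 2.3.1.** *A locally symmetric space is exact if and only if it is of group type.*

*Proof.* Euclidean space is exact, so it is enough to consider an irreducible symmetric space. Passing to the dual replaces $b(v)$ by $-b(iv)$. We may therefore assume that the space is of noncompact type.

Let $\mathfrak a$ be a maximal flat, and let $\Sigma^+$ be the positive restricted roots, with multiplicities $m_\alpha$. On the positive chamber put
$$p=\prod_{\alpha\in\Sigma^+}\alpha^{m_\alpha/2},\qquad\delta=\prod_{\alpha\in\Sigma^+}(\sinh\alpha)^{m_\alpha/2}.$$
Then $\theta^{1/2}=\delta/p$. The formula for the radial part of $\Delta$ [He, Ch. II, §3] gives
$$\theta^{1/2}\Delta\theta^{-1/2}=\frac{\Delta_{\mathfrak a}p}{p}-\frac{\Delta_{\mathfrak a}\delta}{\delta}.$$
Exactness means that this function is constant.

Along a ray in the chamber, the first term is homogeneous of degree $-2$, while the second converges exponentially fast. So exactness forces $\Delta_{\mathfrak a}p=0$.

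Near a generic point of the wall of a simple root $\alpha$, the function $p$ is $\alpha^\nu$ times a nonvanishing analytic function, where $2\nu=m_\alpha+m_{2\alpha}$. Thus $\nu(\nu-1)=0$, that is, $m_\alpha+m_{2\alpha}=2$.

We finish as in [Sz2]. If $2\alpha$ is a root, then $m_\alpha$ is even [Ar]. Hence $m_\alpha=2$ and $m_{2\alpha}=0$. So the root system is reduced and all multiplicities are $2$. This characterizes the spaces $G_{\mathbb C}/G$ [L, p. 82].

Conversely, for these spaces $p$ is harmonic, and the Weyl denominator $\delta$ is an eigenfunction of $\Delta_{\mathfrak a}$. $\square$

*Remark.* For a compact symmetric space, [Sz2] works on all of $TM$. There the inner product is given on each isotypical subspace by a scalar function of $\tau$, and by the proof of Proposition 2.1.1 its asymptotic series is the eigenvalue of $P(\tau)$. Projective flatness in the sense of [Sz2] thus makes $Q'$ scalar. So Theorem 2.2.1 and Proposition 2.3.1 give the main theorem of that paper.

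The next statement is classical in the theory of Huygens' principle (see [Gü]). We include the short proof of the case we need.

**Proposition 2.3.2.** *Let $N$ be a connected exact manifold whose scalar curvature attains its minimum. If $\dim N=2$, then $N$ is flat. If $\dim N=3$, then $N$ has constant curvature.*

*Proof.* By (0.1), the heat parametrix of $B$ reduces to its first term (2.2.1). So the second heat invariant of $B$ vanishes. By the formula in [Gi, §4.8] this reads
$$\Delta\,\mathrm{Scal}+|\mathrm{Rm}|^2-|\mathrm{Ric}|^2=0.$$
The quantity $|\mathrm{Rm}|^2-|\mathrm{Ric}|^2$ equals $\mathrm{Scal}^2/2$ in dimension $2$. In dimension $3$ it is three times the squared norm of the traceless Ricci tensor. In both cases $\mathrm{Scal}$ is superharmonic, hence constant, and that quantity vanishes. $\square$

## 3. Closed geodesics

In this section $N$ is a complete real-analytic Riemannian manifold of dimension $m\ge2$.

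An *axis* is a unit speed geodesic $\gamma$ together with an isometry $\kappa$ and a number $\ell>0$ such that $\kappa\gamma(t)=\gamma(t+\ell)$. A closed geodesic is an axis with $\kappa=\mathrm{id}$. The *Poincaré map* $\mathcal P$ acts on normal Jacobi fields by
$$(\mathcal PJ)(t)=\kappa_*^{-1}J(t+\ell).$$
It is *hyperbolic* if it has no eigenvalue of modulus one. Diagonalizability is understood over $\mathbb C$.

An *exponential polynomial* is a sequence $\sum_\lambda p_\lambda(j)\lambda^j$, $j\ge0$, where $\lambda$ runs over finitely many nonzero complex numbers and the $p_\lambda$ are polynomials. These sequences form a ring, and the coefficients $p_\lambda$ are unique. The entries of the powers of an invertible matrix are exponential polynomials.

Fix an axis, and put $x=\gamma(0)$. Choose $t_0>0$ such that none of the times $t_j=t_0+j\ell$ is conjugate to $0$; this excludes only countably many $t_0$. Let $\Theta_j$ and $\beta_j$ be the values of $\Theta$ and $\Delta W/W$ at $(\dot\gamma(0),t_j)$.

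**Proposition 3.1.** *The sequences $\Theta_j^4$ and $\Theta_j^4\beta_j$ are exponential polynomials.*

*Proof.* Let $Z\subset SN$ be a small hypersurface through $z_0=\dot\gamma(t_0)$, transversal to the geodesic flow. Let $\Psi:(Z,z_0)\to(Z,z_0)$ be the germ obtained by applying $\kappa_*^{-1}\Phi_\ell$ and then sliding along the flow to $Z$. For $u\in S_xN$ near $\dot\gamma(0)$, let $\iota(u)\in Z$ be the point where the orbit of $u$ meets $Z$ at a time near $t_0$.

Let $E_j(u,r)\in N$ be the foot point of $\Phi_r\Psi^j\iota(u)$. There is a function $T_j$ with $T_j(\dot\gamma(0))=t_j$ such that
$$\kappa^jE_j(u,r)=\gamma_u(T_j(u)+r).$$
The change of variables $t=T_j(u)+r$ has Jacobian $1$, and $\kappa$ is an isometry. So the Jacobian $\mathcal J_j$ of $E_j$ agrees with $\Theta$ up to sign. It follows that $\beta_j$ is the value at $\gamma(t_0)$ of $\Delta W_j/W_j$, where
$$W_j=|\mathcal J_j|^{-1/2}\circ E_j^{-1}.$$

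Compute this in coordinates near $\gamma(t_0)$ that do not depend on $j$. By the chain rule and Cramer's rule, $\Theta_j^4$ and $\Theta_j^4\beta_j$ are fixed polynomials in the 3-jet of $E_j$ at $(\dot\gamma(0),0)$. This jet is in turn a fixed polynomial in the 3-jet of $\Psi^j$.

Composition with $\Psi$ is an invertible linear operator on the finite dimensional space of 3-jets of functions at $z_0$. The Taylor coefficients of $\Psi^j$ of order at most $3$ are entries of the $j$-th power of this operator. So they are exponential polynomials. $\square$

**Theorem 3.2.** *Suppose $N$ is exact and has an axis whose Poincaré map is hyperbolic or diagonalizable. Then $m=3$.*

*Proof.* The scalar curvature has the same value at all the points $\gamma(t_j)$. By (2.2.3),
$$c\,\Theta_j^4=(t_0+j\ell)^2\Big(\frac{\mathrm{Scal}(\gamma(t_0))}6\,\Theta_j^4-\Theta_j^4\beta_j\Big).$$
By Proposition 3.1 the large bracket is an exponential polynomial. If $c\ne0$, every coefficient $p_\lambda$ of $\Theta_j^4$ is therefore divisible by $(t_0+j\ell)^2$. It suffices to show that one of these coefficients is a nonzero constant.

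Let $\Lambda$ be the space of normal Jacobi fields vanishing at $0$, and let $\mathrm{ev}$ be evaluation at $t_0$. In fixed orthonormal bases,
$$\Theta_j=\pm\det(\mathrm{ev}\circ\mathcal P^j|_\Lambda).\tag{3.1}$$
If $\mathcal P$ is diagonalizable, all coefficients of $\Theta_j^4$ are constants. They are not all zero, so we are done.

Let $\mathcal P$ be hyperbolic. Its stable and unstable subspaces $E^s,E^u$ are Lagrangian. The times at which some nonzero field of a given Lagrangian subspace vanishes form a discrete set. So we can choose the origin on $\gamma$ with $\Lambda\cap E^s=0$, and then $t_0$ so that $\mathrm{ev}$ is injective on $E^u$.

The number $\lambda=\det\mathcal P|_{E^u}$ is a simple eigenvalue of $\bigwedge^{m-1}\mathcal P$, and all the other eigenvalues have smaller modulus. By our choices, $\lambda^j$ occurs in the determinant (3.1) with a nonzero constant coefficient. The same is then true of $\lambda^{4j}$ in $\Theta_j^4$.

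Hence $c=0$. Since $m\ge2$, this means $m=3$. $\square$

## 4. Conjugate points

In Sects. 4 and 5, $M$ is compact and exact, and $m\ge2$.

Fix $x\in M$, and write $\theta(v)=\det d_v\exp_x$ for all $v\in T_xM$, using parallel frames along rays. Let $\operatorname{ind}v$ be the Morse index of $\gamma_v|_{[0,1]}$. Recall that the order of a real zero of $t\mapsto\theta(tv)$ is the multiplicity of the corresponding conjugate point.

**Theorem 4.1.** *If $\theta(v)\ne0$, then $\operatorname{ind}v$ is even.*

*Proof.* Let $\varphi$ be a real eigenfunction, $B\varphi=\lambda\varphi$. It is real-analytic. Theorem 2.2.1 gives $(\Delta_0^k\varphi_x)(0)=(-\lambda)^k\varphi(x)$. By Pizzetti's formula, for small $t$,
$$\int_{S_xM}\theta(tu)^{1/2}\varphi(\exp_xtu)\,du=j(t)\,\varphi(x),\tag{4.1}$$
where $j$ is an entire function, real on the real axis.

Fix $T>0$. The functions $t\mapsto\theta(tu)$ and $t\mapsto\varphi(\exp_xtu)$ extend holomorphically to a neighborhood of $[0,T]$ that does not depend on $u$.

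The index is locally constant at nonconjugate vectors. So when $u$ varies slightly, a real zero of $\theta(tu)$ of order $k$ splits into real zeros of total order $k$. There is no room for nonreal zeros nearby. By compactness, $\theta(tu)\ne0$ for all $u$ when $t$ lies in a thin rectangle just above $[0,T]$.

We continue (4.1) through this rectangle and let $t$ return to the real axis. The square root has boundary values $(-i)^{\operatorname{ind}(tu)}|\theta(tu)|^{1/2}$. Put $\epsilon(v)=\operatorname{Im}(-i)^{\operatorname{ind}v}$. Taking imaginary parts,
$$\int_{S_xM}\epsilon(tu)\,|\theta(tu)|^{1/2}\varphi(\exp_xtu)\,du=0,\qquad t>0.$$
By density this holds for all continuous $\varphi$.

Multiply by $t^{m-1}\chi(t)$, with $\chi\in C_c(0,\infty)$, and integrate in $t$. The change of variables formula shows that for almost every $y$
$$\sum_{\exp_xv=y}\epsilon(v)\,|\theta(v)|^{-1/2}\chi(|v|)=0.\tag{4.2}$$
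Using a countable dense set of functions $\chi$, we may take the exceptional set to be independent of $\chi$.

Near a regular value $y$, the lengths of two different geodesics from $x$ are analytic functions of $y$ with different gradients. So for almost every $y$, all geodesics from $x$ to $y$ have different lengths. Then (4.2) gives $\epsilon(v)=0$ for each of them.

The nonconjugate vectors of odd index form an open set, on which $\exp_x$ is a local diffeomorphism and $\epsilon\ne0$. This set must be empty. $\square$

*Proof of Theorem 0.3.* The equivalence is Theorem 2.2.1, and the statement on indices is Theorem 4.1. Let $y$ be a regular value of $\exp_x$. By Morse theory [Mi], the space of paths from $x$ to $y$ has the homotopy type of a CW complex with one cell of dimension $\operatorname{ind}v$ for each $v\in\exp_x^{-1}y$. All cells have even dimension, so each of them is a free generator of the homology. Finally $\pi_2(M)$ is the first homology group of a component of the loop space. $\square$

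For Lie groups this property of the loop space is a theorem of Bott [Bo].

Any nonconjugate vector can be moved slightly so that its endpoint is a regular value. So the proof also shows:

$$\text{if }\theta(v)\ne0,\text{ the loop space of }M\text{ has nonzero homology in degree }\operatorname{ind}v.\tag{4.3}$$

**Theorem 4.2.** *If the universal cover of $M$ has the homotopy type of a compact, simply connected rank-1 symmetric space, then $m=3$.*

*Proof.* If the first nonzero homotopy group of the cover has even degree, the loop space has homology in an odd degree. This excludes the projective spaces and the even dimensional spheres. So the cover is homotopy equivalent to $S^m$ with $m\ge3$ odd.

The homology of the loop space then lies in degrees divisible by $m-1$. By (4.3), every conjugate point has multiplicity $m-1$. Conjugate points exist, because the cover is not contractible.

Let $t_1(u)$ be the first conjugate time along $\gamma_u$, on an open subset of $S_xM$ where it is finite. It is a simple zero of $\partial_t^{m-2}\theta(tu)$, hence analytic in $u$. Take coordinates $u_a$ on the sphere. The Jacobi fields $J_a=\partial_a\gamma_u$ all vanish at $t_1(u)$.

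Differentiating $J_a(t_1(u),u)=0$ covariantly in $u_b$ gives $\nabla_bJ_a+\dot J_a\,\partial_bt_1=0$. The first term is symmetric in $a,b$, so
$$\dot J_a\,\partial_bt_1=\dot J_b\,\partial_at_1.$$
The $m-1\ge2$ vectors $\dot J_a$ are independent. Hence $t_1$ is locally constant, and so is $\exp_x(t_1u)$. By analyticity, $\exp_x$ maps a whole sphere of radius $t_1$ to a point $y$.

The map $u\mapsto\nu=-\dot\gamma_u(t_1)$ is a local diffeomorphism $S_xM\to S_yM$. Let $a>0$ be the absolute value of its Jacobian, raised to the power $-1/2$. In polar coordinates $(\varrho,\nu)$ at $y$, with $\varrho=t_1-t$, the functions $W$ based at $x$ and at $y$ are related by $W_x=a\,W_y$.

Apply (2.2.3) to both and subtract. With $\Delta_S$ the Laplacian of the unit sphere $S_yM$, we get, as $\varrho\to0$,
$$\frac{c}{\varrho^2}+O(1)=\frac{\Delta a}{a}+2\,g(\nabla\log a,\nabla\log W_y)=\frac{\Delta_Sa}{a\,\varrho^2}+O(1).$$
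So $\Delta_Sa=ca$. At a maximum point of $a$ this gives $c\le0$, and hence $m=3$. $\square$

## 5. Aspherical manifolds

Now assume in addition that $M$ is aspherical. By (4.3) it has no conjugate points. On the universal cover $\tilde M$ every $\exp_x$ is a diffeomorphism, and every geodesic minimizes. The function
$$U(x,y)=\theta(x,y)^{-1/2}$$
is smooth, positive and symmetric on $\tilde M\times\tilde M$, and it solves $B_yU=0$. The existence of a positive solution implies $B\ge0$ on $C_c^\infty(\tilde M)$.

**Proposition 5.1.** *If $\pi_1(M)$ is amenable, then $M$ is flat.*

*Proof.* Let $f\in C_c^\infty(\tilde M)$ be a function whose translates sum to $1$. Summing the translates of $f$ over the sets of a Følner sequence gives functions $\chi_j$. They equal $1$ on most of their support, and
$$\frac{\int\chi_jB\chi_j}{\int\chi_j^2}\longrightarrow\frac1{6\operatorname{vol}M}\int_M\mathrm{Scal}.$$
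So $\int_M\mathrm{Scal}\ge0$. By the theorem of Hopf and Green [Gr], a compact manifold without conjugate points has $\int_M\mathrm{Scal}\le0$, with equality only if it is flat. $\square$

**Proposition 5.2.** *Let $x,y\in\tilde M$, and let $\bar x,\bar y\in\mathbb R^m$ satisfy $|\bar x-\bar y|=d(x,y)$. For every Borel set $E\subset[0,\infty)^2$,*
$$\int_{(d(x,z),\,d(z,y))\in E}U(x,z)U(z,y)\,dz=U(x,y)\operatorname{vol}\{\bar z:(|\bar x-\bar z|,|\bar z-\bar y|)\in E\}.$$

*Proof.* The kernel (2.2.1) is defined on all of $\tilde M\times\tilde M$ and satisfies $(\partial_t+B_y)k_t=0$. In normal coordinates at $x$, the measure $U^2dy$ is Lebesgue measure. So $t\mapsto k_t(x,\cdot)$ is a $C^1$ curve in $L^2(\tilde M)$.

Since $B$ is essentially self-adjoint, $k_{s+t}(x,\cdot)=e^{-tB}k_s(x,\cdot)$. As $s\to0$, $k_s(x,\cdot)$ tends to $\delta_x$ near $x$, and to $0$ in $L^2$ outside any ball around $x$. Hence $k_t$ is the heat kernel of $B$, and
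$$\int k_s(x,z)k_t(z,y)\,dz=k_{s+t}(x,y).$$

Compare this with the same identity in $\mathbb R^m$. It says that the two measures in the statement, written in terms of the squared distances, have the same Laplace transform. So they are equal. $\square$

An element $\kappa\in\pi_1(M)$ is a *Morse element* if its orbit $j\mapsto\kappa^jx$ is a quasi-geodesic in $\tilde M$ with the following property: for all $L,C$, the $(L,C)$-quasi-geodesics with endpoints on the orbit stay within a bounded distance of it. This depends only on the group.

The estimate (5.1) below is an analogue of Ancona's inequality for Green's functions [An].

**Theorem 5.3.** *If $\pi_1(M)$ contains a Morse element $\kappa$, then $m=3$.*

*Proof.* A shortest closed geodesic in the free homotopy class of $\kappa$ lifts to an axis $\gamma$ of $\kappa$. We show that its Poincaré map is hyperbolic. Theorem 3.2 then finishes the proof.

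For large $T$ let $x=\gamma(-T)$, $o=\gamma(0)$, $y=\gamma(T)$. Apply Proposition 5.2 with $E=[T,T+1]^2$.

The Euclidean set has volume at least $c_1T^{(m-1)/2}$. Indeed, it contains the points whose coordinate along the line $\bar x\bar y$ is within $1/8$ of the midpoint, and whose squared distance from that line lies in $[T/2,T]$.

If $z$ lies in the corresponding subset of $\tilde M$, the broken geodesic $xzy$ is a $(1,2)$-quasi-geodesic. By the Morse property, $z$ is within a bounded distance of $\gamma$. Since $d(x,z),d(z,y)\le T+1$, it is then within a bounded distance of $o$, independently of $T$. Harnack's inequality for the positive solutions $U(x,\cdot)$ and $U(\cdot,y)$ gives
$$T^{(m-1)/2}\,U(x,y)\le C\,U(x,o)\,U(o,y).$$
As $U=d^{(m-1)/2}\Theta^{-1/2}$, this means
$$\Theta(x,y)\ge c_2\,\Theta(x,o)\,\Theta(o,y),\tag{5.1}$$
with $c_2>0$ independent of $T$.

Let $Y^\pm_T$ be the matrix solutions of the normal Jacobi equation with $Y_T^\pm(0)=I$ and $Y^\pm_T(\pm T)=0$. Put $V^\pm_T=\dot Y^\pm_T(0)$. The constancy of the Wronskian gives
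$$\Theta(x,y)=\Theta(x,o)\,\Theta(o,y)\det(V^-_T-V^+_T).$$
The matrix $V_T^--V_T^+$ is positive definite. As $T\to\infty$, the solutions $Y^\pm_T$ converge to the Green solutions $Y^\pm$, which are nowhere singular [Gr, E]. Put $V^\pm=\dot Y^\pm(0)$. By (5.1), $V^--V^+$ is positive definite.

Reduction of order gives
$$V^-_T-V^+=\Big(\int_{-T}^0\big((Y^+)^{t}Y^+\big)^{-1}\,dt\Big)^{-1}.$$
So the integral converges as $T\to\infty$.

The columns of $Y^+$ span a Lagrangian subspace that is invariant under $\mathcal P$. Let $K$ be the matrix of $\mathcal P$ on this subspace, so that $Y^+(t+\ell)=\kappa_*Y^+(t)K$. The integral over $[-(j+1)\ell,-j\ell]$ then equals $K^jG(K^j)^t$, where $G$ is the positive definite integral over $[-\ell,0]$.

Convergence forces $K^j\to0$. Since $\mathcal P$ is symplectic, its eigenvalues are those of $K$ and their inverses. So $\mathcal P$ is hyperbolic. $\square$

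## 6. Rank rigidity and the proof of Theorem 0.1

### 6.1. Nonpositive curvature

A Hadamard manifold $N$ satisfies the *duality condition* if for every unit vector $v$ there are vectors $v_j\to v$, times $t_j\to\infty$ and isometries $\kappa_j$ with $\kappa_{j*}\Phi_{t_j}v_j\to v$.

We use the rank rigidity theorem [Ba1, BS, EH], together with the existence of rank one axes. Both can be found in [Ba2, Ch. III–IV].

**Theorem 6.1.1.** *Let $N$ be an irreducible Hadamard manifold of dimension at least $2$ that satisfies the duality condition. Then either $N$ is a symmetric space, or $N$ has an axis along which no nonzero normal Jacobi field is parallel.*

**Theorem 6.1.2.** *A compact exact manifold $M$ of nonpositive curvature is locally symmetric.*

*Proof.* Let $\tilde M=\mathbb R^k\times N_1\times\dots\times N_q$ be the de Rham decomposition. Each $N_i$ is exact by Sect. 2.3.

A subgroup of finite index in $\pi_1(M)$ preserves every factor. Its projection to the isometry group of $N_i$ has compact quotient, so the scalar curvature of $N_i$ attains its minimum. Apply Poincaré's recurrence theorem on the corresponding finite cover of $M$, and project to $N_i$. This shows that $N_i$ satisfies the duality condition.

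Suppose $N_i$ is not symmetric, and take the axis given by Theorem 6.1.1. An eigenvalue of modulus one of its Poincaré map would give a nonzero bounded normal Jacobi field. In nonpositive curvature the squared norm of such a field is convex, hence constant, and the field is parallel. So the Poincaré map is hyperbolic.

By Theorem 3.2, $\dim N_i=3$. By Proposition 2.3.2, $N_i$ has constant curvature. This contradicts the assumption that it is not symmetric. $\square$

### 6.2. Proof of Theorem 0.1

If $M$ is of group type, it is exact by Proposition 2.3.1. Then $H^{corr}$ is flat to all orders by Theorem 2.2.1.

Conversely, suppose $H^{corr}$ is projectively flat to all orders. By Theorem 2.2.1, $M$ is exact. In view of Proposition 2.3.1, it suffices to show that $M$ is locally symmetric. This is trivial for $m=1$, so let $m\ge2$.

- In case (e) it is assumed, or follows from Proposition 2.3.2.
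- In case (a) it is Theorem 6.1.2.
- In case (b) with amenable fundamental group, $M$ is flat by Proposition 5.1.
- In the rest of case (b), and in cases (c) and (d), we have $m=3$ by Theorems 5.3, 4.2 and 3.2 respectively. Then $M$ has constant curvature by Proposition 2.3.2. $\square$

*Proof of Corollary 0.2.* A homotopy sphere falls under (c). A manifold homotopy equivalent to a closed negatively curved one is aspherical, with infinite word hyperbolic fundamental group, so it contains a Morse element. In both cases the proof above shows that projective flatness to all orders forces $m=3$ and constant curvature.

Conversely, the three-dimensional space forms are of group type, since their universal covers are $SU(2)$, $\mathbb R^3$ and $SL(2,\mathbb C)/SU(2)$. $\square$
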